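# Exact high-density structure factors and pair-correlation functions for the unpolarized homogeneous electron gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spin-resolved pair-correlation functions and static structure factors of three-dimensional jellium through order $r_s^2\ln r_s$. The coefficients are closed forms in reciprocal space and entire functions with explicit Taylor coefficients in real space. This extends Kimball's expansion from zero separation to all separations, and supplies the first-order exchange structure factor, previously an unevaluated integral. The small-$k$ slope of the magnetic structure factor is $\frac34(1+0.0641\,r_s+\dots)$, rather than the value $\frac34$ built into the model of Gori-Giorgi, Sacchetti and Bachelet. We then construct analytic model functions which (i) reproduce the new expansion, (ii) obey the cusp conditions and the particle and plasmon sum rules at every $r_s$, and (iii) return a prescribed correlation energy exactly.

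## I. Introduction

The pair-correlation function of the homogeneous electron gas connects many-body theory with density functional theory. It fixes the exchange-correlation energy of the uniform system and is an input to gradient-corrected and nonlocal functionals. Analytic representations of it have therefore long been built from exact constraints and quantum Monte Carlo (QMC) data.

Gori-Giorgi, Sacchetti and Bachelet [1] (GSB) improved on the Perdew–Wang model [2] with spin-resolved functions that are analytic in both spaces. They noted that their form misses the high-density limit: it has a spurious $r_s\ln r_s$ term at contact. Gori-Giorgi and Perdew [3,4] later covered all densities and polarizations, but their model omits the oscillations and only approximates the term linear in $r_s$.

Exact information on this limit is incomplete.

- The on-top value is known through $r_s^2\ln r_s$ [5].
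- At finite separation the first-order term was computed by Rassolov, Pople and Ratner [6].
- The direct first-order structure factor is known in closed form [7,8]. Ziesche [8] left its exchange counterpart as an integral and asked how it behaves at $q=0$ and $q=2q_F$.
- Recent high-density work [9,10] concerns the energy.

To our knowledge, neither a closed form for the exchange term nor the $r_s^2\ln r_s$ term at finite separation has been given. We obtain both. The expansion is derived in ring-resummed perturbation theory [11,12], on the same footing as Kimball's result. We do not claim a mathematical bound on its remainder.

Section II lists the constraints, and Sec. III states the expansion and the method. Antiparallel and parallel spins are treated in Secs. IV and V, with consequences in Sec. VI. Section VII gives the model functions, and Sec. VIII checks the results against known energy coefficients.

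## II. Exact properties

### A. Definitions

We use Hartree units and the normalization of Ref. [1]: $q_F=\alpha/r_s$, $\alpha=(9\pi/4)^{1/3}$, $\rho=q_Fr$ and $k=q/q_F$. The total and magnetic structure factors are $S=S_{\uparrow\uparrow}+S_{\uparrow\downarrow}$ and $S_m=S_{\uparrow\uparrow}-S_{\uparrow\downarrow}$. The coupling constant is $\lambda=1/(\pi q_F)=0.16586\,r_s$. We abbreviate

$$h=\frac k2,\quad \kappa=1-h^2,\quad \xi=\frac{1-h}{1+h},\quad T(h)=\frac12\ln\left|\frac{1+h}{1-h}\right|,\quad V=\frac12\ln|1-h^{-2}| .\tag{1}$$

The free gas has $g_{\uparrow\downarrow}=1$ and $g_{\uparrow\uparrow}=g_{ex}=1-9j_1^2(\rho)/\rho^2$. Its $S_{ex}$ equals $(3h-h^3)/2$ for $h<1$ and 1 beyond. In each channel the correlation parts are related by

$$g^c(\rho)=24\int_0^\infty h^2S^c\,j_0(2h\rho)\,dh .\tag{2}$$

### B. Short range

In scaled units the Pauli and cusp conditions [13] are

$$g_{\uparrow\downarrow}'(0)=\pi\lambda\, g_{\uparrow\downarrow}(0),\qquad g_{\uparrow\uparrow}(0)=g_{\uparrow\uparrow}'(0)=0,\qquad g_{\uparrow\uparrow}'''(0)=\tfrac32\pi\lambda\, g_{\uparrow\uparrow}''(0).\tag{3}$$

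### C. Long wavelengths

Particle conservation and the plasmon sum rule [1,14] require

$$S_{\sigma\sigma'}(0)=0,\qquad S=\sqrt{3/\lambda}\;h^2+O(h^4).\tag{4}$$

GSB also imposed the random-phase-approximation (RPA) relation

$$S_m=\tfrac34k-\tfrac1{16}k^3+O(k^4),\tag{5}$$

which they expected to be exact. We shall see that it is not.

### D. Correlation energy

By the virial theorem,

$$\frac{2}{\pi^2\lambda}\int_0^\infty(S^c_{\uparrow\uparrow}+S^c_{\uparrow\downarrow})\,dh=\frac1{r_s}\frac{d}{dr_s}(r_s^2\epsilon_c).\tag{6}$$

At high density $\epsilon_c=A\ln r_s+B+Cr_s\ln r_s+\dots$, with $A=(1-\ln2)/\pi^2$.

## III. General strategy

Our main result is that, at fixed $\rho$,

$$\begin{aligned}g_{\uparrow\downarrow}&=1+\lambda g_d-36\,\ell_0\,\lambda^2\ln\lambda+O(\lambda^2),\\ g_{\uparrow\uparrow}&=g_{ex}+\lambda(g_d+g_x)+(g_L-36\,\ell_0)\,\lambda^2\ln\lambda+O(\lambda^2).\end{aligned}\tag{7}$$

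Here $\ell_0=(12-\pi^2)/32$ and, with $j_0=j_0(2h\rho)$,

$$g_d=-24\int_0^\infty\frac Dh\,j_0\,dh,\qquad g_x=24\int_0^\infty hF\,j_0\,dh,\qquad g_L=36\int_0^1hL\,j_0\,dh.\tag{8}$$

The functions $D$, $F$ and $L$ are given in Eqs. (15), (17) and (18), and the integrals (8) are evaluated in Appendix B. In reciprocal space, when averaged against a smooth function of $k>0$,

$$S_{\uparrow\downarrow}=-\lambda\frac{D}{h^3}+O(\lambda^2),\qquad S_m=S_{ex}+\lambda\frac Fh+\frac32\lambda^2\ln\lambda\,\frac Lh\,\theta(1-h)+O(\lambda^2).\tag{9}$$

### A. First order

Measure momenta in units of $q_F$ and energies in units of $q_F^2$, so that $v(q)=4\pi^2\lambda/q^2$. Let $\mathbf e$ be the unit vector along $z$, and let $\mu(\mathbf p)$ be the indicator of the particle-hole region $|\mathbf p-h\mathbf e|<1<|\mathbf p+h\mathbf e|$. The first-order wavefunction contains two pairs of total energy $k(p_z+p_z')$. Its direct and exchange contractions give the standard integrals [8]

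$$D=\frac3{32\pi^2}\iint\frac{\mu(\mathbf p)\mu(\mathbf p')}{p_z+p_z'}\,d^3p\,d^3p',\qquad F=\frac3{8\pi^2}\iint\frac{\mu(\mathbf p)\mu(\mathbf p')}{|\mathbf p+\mathbf p'|^2(p_z+p_z')}\,d^3p\,d^3p'.\tag{10}$$

### B. The logarithmic term

Add to the Hamiltonian a weak pair potential $\eta u_{\sigma\sigma'}$ with a smooth, bounded transform $\hat u$. Take $\hat u(k)=j_0(k\rho)$ in one spin channel and zero in the other. By the Hellmann–Feynman theorem, the $\eta$-derivative of the energy density is then $g_{\sigma\sigma'}(\rho)/(6\pi^2)^2$.

The terms of order $\eta\lambda^2$ are the third-order energy diagrams with one Coulomb line replaced by $\hat u$. We use the established classification of these diagrams [9,12]: they diverge in the infrared only when two or more Coulomb lines carry the same momentum, and ring summation removes the divergence.

The replacement creates no new divergence. At small momenta $\hat u$ is less singular than $v$. At large momenta the ladder terms converge like $\int d^3p/p^4$. The logarithm therefore comes only from

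$$\frac12\int\frac{d^3q\,d\omega}{(2\pi)^4}\left[\frac{v}{1+v\Pi_0}-v\right]\delta\Pi(q,i\omega),\tag{11}$$

where $\Pi_0>0$ is the Lindhard function and $\delta\Pi$ is its change to first order in $u$.

Put $\omega=\nu q$. For a Fermi-surface direction $\mathbf n$, let $x=\mathbf n\cdot\mathbf q/q$ and $\psi=x/(x-i\nu)$, and let $\langle\cdot\rangle$ denote angular averages. As $q\to0$, $\Pi_0\to R/\pi^2$ with

$$R(\nu)=\langle\psi\rangle=\int_0^1\frac{t^2\,dt}{t^2+\nu^2}.$$

The small-$q$ part of Eq. (11) is

$$-\frac{2\lambda^2}{\pi}\int d\nu\,R\,\delta\Pi\int\frac{q\,dq}{q^2+4\lambda R}.$$

The logarithmic term of $g$ is thus

$$36\pi^3\lambda^2\ln\lambda\int_{-\infty}^\infty R(\nu)\,\delta\Pi(q\to0,\nu)\,d\nu.\tag{12}$$

The vertex and self-energy parts of $\delta\Pi$ combine into [15]

$$-\iint\frac{d^3p\,d^3p'}{(2\pi)^6}\,\hat u_{\uparrow\uparrow}(|\mathbf p-\mathbf p'|)\,\Delta_{\mathbf p}\Delta_{\mathbf p'}\left[\frac1{\mathbf p\cdot\mathbf q-i\omega}-\frac1{\mathbf p'\cdot\mathbf q-i\omega}\right]^2.\tag{13}$$

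Here $\Delta_{\mathbf p}=n_{\mathbf p-\mathbf q/2}-n_{\mathbf p+\mathbf q/2}$, which tends to $qx\,\delta(p-1)$. Write $|\mathbf n-\mathbf n'|=2h$, so that $\mathbf n\cdot\mathbf n'=1-2h^2$ and the angular measure is $2h\,dh$. Using $\langle\psi^2\rangle=(\nu R)'$ and adding the direct part, we find

$$2\pi^4\delta\Pi\to-[\hat u_{\uparrow\uparrow}(0)+\hat u_{\uparrow\downarrow}(0)]R^2+\Big\langle\hat u_{\uparrow\uparrow}(2h)\big[\psi\psi'-(1-2h^2)(\nu R)'\big]\Big\rangle,\tag{14}$$

where $\psi'$ belongs to $\mathbf n'$. For a Coulomb $\hat u$ the last term is DuBois' long-wavelength exchange polarization [9,12]. The new step is to keep its dependence on $h$.

## IV. Antiparallel spins

### A. First order

Slicing the region $\mu$ by planes makes $D$ an elementary integral. The known result [7,8] is, in our notation,

$$D=\begin{cases}(\frac{29}{40}-\ln2)h^2-\frac3{40}h^4+\frac1{10}\ln\kappa+(\frac38h-\frac14h^3+\frac3{40}h^5)T,&h<1,\\[4pt](\frac15-h^2)T+(\frac15h^5-h^3)V+\frac{11}{20}h+\frac1{10}h^3,&h>1.\end{cases}\tag{15}$$

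### B. Logarithmic term

Only the first term of Eq. (14) contributes, and $j_0(0)=1$ for every $\rho$. In Sec. V B we find

$$\int R^3\,d\nu=2\pi\ell_0.\tag{16}$$

Equation (12) then gives the constant $-36\,\ell_0\lambda^2\ln\lambda$ of Eq. (7). Kimball's on-top logarithm therefore holds unchanged at every fixed $\rho$.

## V. Parallel spins

### A. First order

The exchange integral is evaluated in Appendix A. For $h<1$,

$$\begin{aligned}F={}&(3h-h^3)Q+T^2-\tfrac12\ln^2\kappa-\tfrac12\mathrm{Li}_2(h^2)+(\tfrac43+\ln2-h^2)\ln\kappa\\&+(\tfrac52h-\tfrac{11}6h^3)T+(\ln2-\tfrac16)h^2,\\ Q={}&\tfrac12T^2-T\ln[2(1-\xi)]+\mathrm{Li}_2(-\xi)+\tfrac12\mathrm{Li}_2(\xi).\end{aligned}\tag{17a}$$

For $h>1$,

$$F=(1-\tfrac32h+\tfrac12h^3)T^2+2T\ln(1-\xi)-\mathrm{Li}_2(\xi)-\tfrac{\pi^2}{12}+(\tfrac83-h^2)T+(3h-\tfrac43h^3)V-\tfrac h6 .\tag{17b}$$

The two branches are integrated independently, from $h=0$ and from $h=\infty$. Both give $F(1)=\frac53\ln2-\frac16-\frac{\pi^2}{12}$.

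### B. Logarithmic term

The coefficient is elementary:

$$L(h)=\frac13\left[1+2(1-2\ln2)h^2+\frac Th+\Big(\frac32-h^2\Big)\ln\kappa-2\kappa^{3/2}\,\frac{\arcsin h}{h}\right].\tag{18}$$

To derive it, take an even weight $w(\nu)$ and let $J_w(h)$ be the average of $\int w\,\psi\psi'\,d\nu$ over the direction of $\mathbf q$. Define $y(x)=\pi^{-1}\int w\psi\,d\nu$. Since $\psi\psi'=(x'\psi-x\psi')/(x'-x)$, the symmetry between $\mathbf n$ and $\mathbf n'$ gives the principal value

$$J_w=2\pi\Big\langle y(x)\Big[1+\frac{x}{x'-x}\Big]\Big\rangle .$$

At fixed $x$ we have $x'-x=-2h^2x+2h\sqrt{\kappa(1-x^2)}\cos\phi$. The principal-value average of $x/(x'-x)$ over $\phi$ is $-|x|\,\theta(x^2-\kappa)/(2h\sqrt{x^2-\kappa})$. Hence

$$J_w(h)=2\pi\int_0^1y\,dx-\frac\pi h\int_0^hy\big(\sqrt{\kappa+s^2}\big)\,ds.\tag{19}$$

For $w=R$ and $x>0$, $y=x-x^2\ln(1+1/x)$. Therefore $\int_0^1y\,dx=\frac23(1-\ln2)$ and

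$$\int R(\nu R)'\,d\nu=\tfrac12\int R^2d\nu=\tfrac\pi3(1-\ln2).$$

In the last integral of Eq. (19), put $x=\sqrt{\kappa+s^2}$ and integrate the logarithm by parts. Partial fractions leave the integrals over $0<s<h$ of $x$, $1/x$, $1/x^2$ and $1/(1+x)$. They equal $(h+\kappa T)/2$, $T$, $\kappa^{-1/2}\arcsin h$ and $T+\ln\kappa/(2h)$, respectively. The sum is

$$\int_0^hy\,ds=\tfrac13\Big[2h-T-\tfrac h2(1+2\kappa)\ln4\kappa+2\kappa^{3/2}\arcsin h\Big].\tag{20}$$

It follows that

$$J_R-(1-2h^2)\tfrac\pi3(1-\ln2)=\pi L,$$

with $L$ as in Eq. (18). Inserting this in Eqs. (12) and (14) yields $g_L$.

Averaging the same identity with the measure $2h\,dh$ gives $\int R^3d\nu=2\pi\int_0^1hL\,dh$. The last integral equals $\ell_0$ (Appendix B), which proves Eq. (16).

### C. Magnetic structure factor near $k=0$

Expanding Eq. (17a), the first-order result is

$$S_m=\frac34\big[1+(2\ln2-1)\lambda\big]k-\frac1{16}\Big[1+\Big(\ln2-\frac1{12}\Big)\lambda\Big]k^3+\dots\tag{21}$$

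Both coefficients differ from Eq. (5). Here $\lambda\to0$ was taken first, so we must check that screening does not restore the slope $3/4$ when $k\to0$ at fixed density.

That limit is governed by Landau theory [14], in which multipair states contribute only beyond order $k$. Let $\mathcal F$ be the integral operator whose kernel is the spin-antisymmetric Landau function. The effective mass cancels between the density of states and the frequency scale, leaving

$$\lim_{k\to0}\frac{S_m}{k}=\frac3{2\pi}\int d\nu\,\big\langle(1+\psi\mathcal F)^{-1}\psi\big\rangle .$$

Because $|\psi|\le\min(1,1/|\nu|)$, the terms beyond first order in $\mathcal F$ sum to $O(\|\mathcal F\|^2)$. For $w=1$ we have $y=|x|$, and Eq. (19) gives $J_1=\frac\pi2(1-\kappa T/h)$. Thus

$$\lim_{k\to0}\frac{S_m}k=\frac34\left[1-\int_0^1 2h\,\mathcal F(h)\Big(1-\frac{\kappa T}h\Big)dh+O(\|\mathcal F\|^2)\right].$$

At high density the leading Landau function is screened exchange [14], $\mathcal F(h)=-\lambda/[2(h^2+\lambda)]$, whose norm is $\frac\lambda2\ln(1+1/\lambda)$. The weight $1-\kappa T/h=\sum_{n\ge1}2h^{2n}/(4n^2-1)$ vanishes at forward scattering, so screening does not affect the leading term. With $\sum_n1/[n(4n^2-1)]=2\ln2-1$,

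$$\lim_{k\to0}S_m/k=\tfrac34\big[1+(2\ln2-1)\lambda+o(\lambda)\big].\tag{22}$$

This agrees with Eq. (21), by an independent route. Equation (5) therefore fails at small positive $r_s$. The RPA becomes exact as $k\to0$ in the charge channel because $v(k)$ diverges, but that term cancels in the spin channel.

That interactions can change such a slope is known from Fermi-liquid models with a single Landau parameter [16], and the spin-resolved slope was allowed to depend on density in a two-dimensional parametrization [17]. Equation (22) gives the exact leading correction for three-dimensional jellium.

## VI. Results in real and reciprocal space

*Short range.* The series of Appendix B give

$$g_{\uparrow\downarrow}(0)=1-\tfrac25(\pi^2+6\ln2-3)\lambda-\tfrac98(12-\pi^2)\lambda^2\ln\lambda+\dots,$$

which is Kimball's expansion [5]. For parallel spins the constant term vanishes at both orders, as the Pauli principle demands. The $\rho^2$ term gives

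$$g''_{\uparrow\uparrow}(0)=\frac25\left[1-\frac{4\pi^2+20\ln2-5}{14}\,\lambda-\frac{5}{24}(100-64\ln2-3\pi^2)\,\lambda^2\ln\lambda+\dots\right].\tag{23}$$

Its first-order part corresponds to $-0.422\,r_s(r/r_s)^2$ in $g_{\uparrow\uparrow}$, in agreement with the earlier high-density value [4,6].

*Near $q=2q_F$.* Both $F$ and $F'$ are continuous at $h=1$, whereas

$$F''=3\,\mathrm{sgn}(h-1)\,T^2+6\ln2\;T\,\theta(1-h)-8\ln2-1+o(1).\tag{24}$$

Exchange thus adds a squared logarithm to the finite jump of $S_{ex}''$. Equations (21) and (24) answer Ziesche's two questions.

*Friedel oscillations.* Integrate $g_x$ twice by parts and use Eq. (24). The transforms of $T$ and $T^2$ follow by differentiating $\int_0^\infty\delta^{-\varepsilon}e^{\pm i\omega\delta}d\delta=\Gamma(1-\varepsilon)(\mp i\omega)^{\varepsilon-1}$ at $\varepsilon=0$. With $\Lambda=\ln4\rho+\gamma_E$, the leading oscillating part is

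$$g_x^{\rm osc}\simeq-\frac9{4\rho^4}\Big[\Big(\Lambda^2-2\Lambda\ln2-\frac{\pi^2}{12}\Big)\cos2\rho+\pi\ln2\,\sin2\rho\Big].\tag{25}$$

It enhances the free oscillation $-9\cos2\rho/(2\rho^4)$. Being a first-order term, it applies for $1\ll\rho\ll\lambda^{-1/2}$.

## VII. Model functions

The expansion (9) is not uniform at $k=0$ and $k=2$, and it obeys the cusp conditions only order by order. We now complete it using the building blocks of Ref. [1], polynomials times exponentials. The only input is a function $\epsilon_c(r_s)$ for which the right side of Eq. (6) is $2A\ln r_s+O(1)$ at small $r_s$.

### A. Functional form

Let $b=4/\sqrt\lambda$. Any other positive constant in place of 4 gives the same properties. Define

$$\begin{aligned}M&=\lambda\frac Fh+\frac32\lambda^2\ln\lambda\,\frac Lh\Big(1-\frac{\cosh bh}{\cosh b}\Big)^2\theta(1-h),\\ f&=-\lambda\frac D{h^3}+3\ell_0\lambda^2\frac{e^{-h}}{h^3},\qquad \bar S=f+e^{-bh}\sum_{n=-3}^4c_nh^n.\end{aligned}\tag{26}$$

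With $\vartheta=\rho\,d/d\rho$ and $\mathcal P=(\vartheta+2)(\vartheta+3)(\vartheta+5)$, define also

$$\chi_0=\tfrac1{30}\mathcal P\big[(1+\rho+\tfrac13\rho^2)e^{-\rho}\big],\qquad\chi_1=\tfrac1{72}\mathcal P[\rho e^{-\rho}],\qquad\chi_3=\tfrac1{1440}\mathcal P[\rho^3e^{-\rho}].$$

The model is

$$S^c_{\uparrow\downarrow}=\bar S+a_1\hat\chi_1,\qquad S^c_{\uparrow\uparrow}=\bar S+M+a_0\hat\chi_0+a_3\hat\chi_3,\tag{27}$$

where the rational function $\hat\chi_j$ is the partner of $\chi_j$ in Eq. (2). The real-space form is given in Appendix B.

### B. Physical constraints

Integration by parts shows that $\int\rho^p\chi_j\,d\rho=0$ for $p=1,2,4$. Hence $\hat\chi_j=O(h^4)$, and these terms do not contribute to Eq. (6). The constraints can therefore be imposed one after another, for every $\lambda>0$.

1. Take $c_{-3},\dots,c_3$ to be the Laurent coefficients of $e^{bh}t(h)$ at $h=0$, where
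$$t=\tfrac12\big(\sqrt{3/\lambda}\,h^2-S_{ex}-M\big)-f .$$
Then $\bar S=f+t+O(h^4)$. This gives Eq. (4), and $S_m=S_{ex}+M+O(h^4)$ has the slope (22).

2. Fix $c_4$ by Eq. (6), which is linear in $c_4$ with a nonzero coefficient.

3. Let $\bar g_{\sigma\sigma'}$ be the pair functions without the $\chi_j$. Their odd powers of $\rho$ come only from $g_d$ and $g_x$, so Appendix B gives $\bar g_{\uparrow\downarrow}'(0)=\pi\lambda$, $\bar g_{\uparrow\uparrow}'(0)=0$ and $\bar g_{\uparrow\uparrow}'''(0)=3\pi\lambda/5$. Moreover $\chi_0=1-\frac79\rho^2+O(\rho^4)$, $\chi_1=\rho+O(\rho^2)$ and $\chi_3=\rho^3/6+O(\rho^4)$. Equation (3) therefore holds exactly if

$$a_1=\pi\lambda[\bar g_{\uparrow\downarrow}(0)-1],\qquad a_0=-\bar g_{\uparrow\uparrow}(0),\qquad a_3=\tfrac32\pi\lambda\big[\bar g_{\uparrow\uparrow}''(0)-\tfrac{14}9a_0-\tfrac25\big].\tag{28}$$

### C. High-density expansion

Step 1 gives $c_{-3}=-3\ell_0\lambda^2$ and $c_n=O(\lambda^{(1-n)/2})$ for $n\le3$.

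Without its $c_4$ term, $\bar S$ is $O(\sqrt\lambda)$ for $h<1/b$. Since $D\simeq(1-\ln2)h^2$ at small $h$, its integral is $-\lambda(1-\ln2)\ln b+O(\lambda)$. This already supplies $2A\ln r_s$ in Eq. (6), so $c_4=O(\lambda b^5)=O(\lambda^{-3/2})$.

By Eq. (2), each term with $n\ge-2$ contributes $O(c_nb^{-n-3})=O(\lambda^2)$ to $g$. The two pure $h^{-3}$ terms together contribute

$$72\,\ell_0\lambda^2\int_0^\infty\frac{e^{-h}-e^{-bh}}h\,j_0(2h\rho)\,dh=-36\,\ell_0\lambda^2\ln\lambda+O(\lambda^2).$$

The cutoff in $M$ changes $g$ by $O(b^{-1}\lambda^2\ln\lambda)$. Finally, Eq. (28) gives $a_j=O(\lambda^2)$. The model therefore reproduces Eq. (7) in both spin channels.

The pair functions are also nonnegative for small $\lambda$. Indeed $\int h^2|S^c_{\sigma\sigma'}|\,dh=O(\lambda)$. Also $\int h^4|S^c_{\uparrow\uparrow}|\,dh=O(\lambda)$, because the $h^{-4}$ tails of $F/h$ and $D/h^3$ cancel. With $g^c_{\uparrow\uparrow}(0)=0$ this gives $|g^c_{\uparrow\uparrow}|\le O(\lambda)\min(1,\rho^2)$, while $g_{ex}$ exceeds a fixed positive multiple of $\min(1,\rho^2)$.

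### D. Metallic densities

We have made no fit to QMC data, and we claim neither accuracy nor positivity for Eq. (27) at metallic densities. The existing fit can, however, be retained. Conditions (3) and (4) are preserved by weighted averages at fixed $r_s$.

Average Eq. (27) with the GSB functions, using a smooth weight that selects the former for $r_s\le0.1$ and the latter for $r_s\ge0.8$. The result obeys Eqs. (3), (4) and (7), and it coincides with GSB throughout their fitted range. In that range it also keeps their magnetic slope and their energy error.

## VIII. Correlation energy

Two known energy coefficients test the new functions. Neither was used in deriving them.

The first-order exchange term contributes $2B_x$ to Eq. (6), where $B_x$ is the second-order exchange energy. From Appendix B,

$$B_x=\frac1{\pi^2}\int_0^\infty\frac Fh\,dh=\frac{\ln2}6-\frac{3\zeta(3)}{4\pi^2}.$$

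This is the constant of Onsager, Mittag and Stephen [18].

Next, take $u$ to be the Coulomb interaction in the last term of Eq. (14). Equation (11) then gives the exchange-ring energy per electron, $(3/\pi^2)\lambda\ln\lambda\int_0^1L\,dh/h$. Direct integration of Eq. (18) gives $\int_0^1L\,dh/h=\pi^2/12-\ln2$. The exchange part of $C$ is therefore

$$\frac{\pi^2-12\ln2}{4\pi^3\alpha},$$

in agreement with Refs. [9,12,19].

## IX. Conclusions and perspectives

The high-density pair correlations of unpolarized jellium are now explicit through $r_s^2\ln r_s$, at all separations and in both spin channels. The result replaces the approximate high-density forms of Refs. [1–4] and corrects the constraint (5). It can be embedded in analytic functions which satisfy the cusp conditions and sum rules and return the prescribed energy.

The nonlogarithmic $r_s^2$ term remains undetermined. A further task is to refit spin-resolved QMC data with a density-dependent magnetic slope.

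## Appendix A: The exchange integral

### 1. Reduction to balls

Put $Y=F/3$. Let $\bar{\mathbf P}$ be the reflection of $\mathbf P$ in the plane $P_z=0$, and define

$$K[G]=\int_{P_z>0}\frac{G(\mathbf P)-G(\bar{\mathbf P})}{P^2P_z}\,d^3P .$$

This functional is scale invariant and converges absolutely for Lipschitz $G$ of compact support. Equation (10) reads $8\pi^2Y=K[\mu*\mu]$.

Write $\mu=\Theta-\Theta_0$. Here $\Theta$ is the indicator of the unit ball centered at $h\mathbf e$, and $\Theta_0$ is that of its intersection with the mirror ball. The term $\Theta_0*\Theta_0$ is even in $P_z$ and drops out. This is the familiar cancellation of the fully Pauli-blocked term in second-order perturbation theory.

Let $4\pi\varphi(\mathbf a)$ be the value of $K$ on the indicator of a unit ball centered at $\mathbf a$, and put $\varphi_0(z)=\varphi(z\mathbf e)$. The function $\Theta*\Theta$ is a superposition of balls of radius $2s$ centered at $2h\mathbf e$, with weight $2\pi(1-s^2)\,ds$. The function $\Theta*\Theta_0$ is a superposition of unit balls. Hence

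$$Y=Y_2-\frac1\pi\int_{|\mathbf a|<1,\;|\mathbf a-2h\mathbf e|<1}\varphi\,d^3a,\qquad Y_2=\int_0^1(1-s^2)\,\varphi_0(h/s)\,ds.\tag{A1}$$

The integrations may be interchanged because the integrand of $K$ has a fixed sign for each ball and $\varphi$ has only logarithmic singularities.

### 2. The ball function

For $a<1$ put $z=a_z$, $m=1-a^2$ and $\boldsymbol\beta=\mathbf a/\sqrt m$. A ray from the origin along $\mathbf n$ leaves the ball at distance $\sqrt m\,\exp[\mathrm{arsinh}(\boldsymbol\beta\cdot\mathbf n)]$. Doing the radial integral and differentiating gives

$$\frac{\partial\varphi}{\partial\beta_z}=\big\langle[1+(\boldsymbol\beta\cdot\mathbf n)^2]^{-1/2}\big\rangle=\frac{\mathrm{arsinh}\,\beta}{\beta},$$

with $\varphi=0$ at $z=0$. Therefore

$$d\varphi=T(a)\,dT(z/a)+\tfrac12T(z)\,d\ln(a_\perp^2/m).\tag{A2}$$

Indeed, the right side is a closed form, it vanishes along $z=0$, and at fixed $\beta_\perp$ it equals $\mathrm{arsinh}\,\beta\;d\beta_z/\beta$.

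Integrating Eq. (A2) at fixed $a$ and letting $m\to0$ gives

$$\varphi=\tfrac12T(z)\ln(4/m)-X(z)+o(1),\qquad X(z)=\int_0^z\frac{tT(t)}{1-t^2}\,dt.\tag{A3}$$

For $z>1$, integration over spherical shells of the ball gives $\varphi_0(z)=X(1/z)$. On both sides of $z=1$ we thus have $\varphi_0'=T(z)/[z(1-z^2)]$.

### 3. The first term

Equation (A1) gives $Y_2'=\int_h^\infty\varphi_0\,(z^{-2}-3h^2z^{-4})\,dz$. Integrate by parts with the primitive $\kappa-1/z+h^2/z^3$, which vanishes at the singular point $z=1$:

$$Y_2'=-\kappa\left[\varphi_0(h)+\int_h^\infty\frac{T\,dz}{z(1+z)}\right]+\int_h^\infty T\Big(\frac\kappa{z^2}-\frac{h^2}{z^4}\Big)dz.$$

The square bracket has derivative $TT'$. It equals $\pi^2/8$ at $h=0$ and vanishes at infinity. Hence

$$Y_2'=-\kappa\Big[\frac{T^2}2+\frac{\pi^2}8\theta(1-h)\Big]+\Big(\frac2{3h}-h\Big)T+\Big(1-\frac43h^2\Big)V-\frac16.\tag{A4}$$

For $h>1$ the second term of Eq. (A1) is absent. Equation (17b) has derivative $3Y_2'$ and vanishes at infinity, which proves it.

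### 4. The second term

For $h<1$, moving the boundary in Eq. (A1) gives $Y'=Y_2'+2\int\varphi\,d(a_\perp^2)$. The integral runs along the arc $2h-1<z<h$, on which

$$m=4h(h-z),\qquad a_\perp^2=\kappa-(h-z)(3h-z).$$

Equation (A2) becomes

$$a_\perp^2d\varphi=T(a)\,\frac{a^2+1-4h^2}{4h}\,da+\frac12T(z)\Big[h-z+\frac\kappa{h-z}\Big]dz.$$

Integration by parts gives $Y'=Y_2'+2\kappa Q_1-E_1$, where

$$Q_1=\lim_{z\to h}\Big[\varphi-\frac12\int_{2h-1}^z\frac{T(t)\,dt}{h-t}\Big],$$

$$E_1=\frac1{2h}\int_{2h-1}^1T(a)(a^2+1-4h^2)\,da+\int_{2h-1}^hT(z)(h-z)\,dz.$$

The lower limit $|2h-1|$ for $a$ has been replaced by $2h-1$, which is allowed because the integrand is odd.

Now use Eq. (A3) and

$$\int_0^{1-h}\frac{T(h)-T(h-y)}{y}\,dy=\tfrac12\mathrm{Li}_2(\xi)+\frac{\pi^2}{24}.$$

We obtain

$$Q_1=-\tfrac12T\ln[h(1-h)]-X(h)+\tfrac14\mathrm{Li}_2(\xi)+\tfrac{\pi^2}{48},$$

$$\begin{aligned}E_1={}&(\tfrac43h^2-1)\ln h+\big(1+h-\tfrac2{3h}-\tfrac43h^2\big)\ln(1-h)\\&+\tfrac12(1+h^2)T+\tfrac h2\ln\kappa-h\ln2-\tfrac16(1-h).\end{aligned}$$

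The combination $2Q_1-T^2/2-\pi^2/8$ vanishes at $h=0$ and has derivative $[\ln(2/\kappa)-T/h]/\kappa$. The function $Q$ of Eq. (17a) has the same two properties, so the two coincide. Collecting terms,

$$Y'=\kappa Q+\Big(\frac1{3h}-h\Big)\ln\kappa+\Big(\frac12-\frac{11}6h^2\Big)T+\Big(\ln2-\frac16\Big)h.\tag{A5}$$

Since $\varphi$ is odd in $z$, Eq. (A1) gives $Y(0)=0$. Equation (17a) has derivative $3Y'$ and vanishes at $h=0$, which completes the proof.

## Appendix B: Pair-correlation functions in real space

Let

$$H_m=\sum_{j=1}^m\frac1j,\qquad O_m=\sum_{j=1}^m\frac1{2j-1},\qquad w_n=\frac{6}{(2n+1)(2n+2)(2n+4)}.$$

For $h>1$, Eqs. (15) and (17b) have the expansions

$$\frac Dh=\sum_{n\ge1}\frac{w_n}{2n-1}\,h^{-2n},\qquad hF=\sum_{n\ge1}w_nO_n\,h^{-2n}.$$

Split the integrals (8) at $h=1$ and integrate term by term. This gives the everywhere convergent series

$$g_d=-24\sum_{m\ge0}\frac{(-4\rho^2)^m}{(2m+1)!}\tilde D(2m)-12\pi\sum_{n\ge1}\frac{(-1)^nw_n(2\rho)^{2n-1}}{(2n-1)(2n)!},$$

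$$g_x=24\sum_{m\ge0}\frac{(-4\rho^2)^m}{(2m+1)!}\tilde F(2m+2)+12\pi\sum_{n\ge1}\frac{(-1)^nw_nO_n(2\rho)^{2n-1}}{(2n)!},$$

$$g_L=36\sum_{m\ge0}\frac{(-4\rho^2)^m}{(2m+1)!}\,\ell_m .$$

Here $\tilde F(s)=\int_0^\infty h^{s-1}F\,dh$, continued analytically where necessary, and likewise for $\tilde D$. The last coefficients are $\ell_m=\int_0^1h^{2m+1}L\,dh$.

### 1. Direct term

The value $\tilde D(0)=(\pi^2+6\ln2-3)/60$ is known [5]. For $h<1$,

$$D=(1-\ln2)h^2+\sum_{p=4,6,\dots}\frac{3h^p}{p(p-1)(p-3)(p-5)}.$$

Integrating the two series for $D$ and summing by partial fractions gives, for $s=2m\ge2$,

$$\tilde D(s)=\frac3{(s+3)(s+5)}\left[\frac{\ln2}{(s+1)(s+2)}-\frac1{2(s+2)}-\frac{H_m}{2s(s+1)}-\frac{2O_m}{s(s+2)}\right].$$

### 2. Exchange term

Differentiating Eqs. (A4) and (A5) twice yields $h^4(Y''/h)'=N$, where

$$N=\ln\kappa+\frac{2h}\kappa\Big[T-h\ln\frac2\kappa\Big]\quad(h<1),\qquad N=\frac{2T}\kappa\quad(h>1).$$

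Multiply by $(h^s-1)/h$ and integrate by parts. There are no boundary terms at $h=1$, since $Y$ and $Y'$ are continuous and $(h-1)Y''\to0$. Therefore

$$\tilde F(s)=-\frac{3Z(s)}{s(s+1)(s+3)},\qquad Z(s)=\int_0^1(h^s-1)N\,\frac{dh}h+2\int_0^1(1-t^{-s})\frac{tT(t)}{1-t^2}\,dt .$$

At even $s$ the denominators cancel. We then need only

$$\int_0^1h^{2m-1}\ln\kappa\,dh=-\frac{H_m}{2m},\qquad\int_0^1h^{2m}T\,dh=\frac{\ln2+H_m/2}{2m+1},$$

and the finite part $\int_0^1t^{-2m-1}T\,dt=-O_m/(2m)$. They give $Z(2)=-(\pi^2+6\ln2-3)/6$ and, for $m\ge1$,

$$Z(2m+2)=Z(2m)+\frac{H_{2m}}m+\frac{H_{m+1}}{2m+2}-\frac{H_m}{2m+1}-\frac{\ln2}{(m+1)(2m+1)}.$$

In particular $\tilde F(2)=\tilde D(0)$, as the Pauli principle requires. The values that enter Eq. (23) are $\tilde F(4)=(4\pi^2+28\ln2-49)/1120$ and $\tilde D(2)=(2\ln2-11)/280$.

At $s=0$ we have $\tilde F(0)=-Z'(0)$, with

$$Z'(0)=\int_0^1\ln h\Big[\frac{\ln\kappa}h+\frac{2T}{1-h}-\frac{2h}\kappa\ln\frac2\kappa\Big]dh=\frac{\zeta(3)}4-\frac{\pi^2}4\ln2+\Big(\frac{\pi^2}{12}\ln2+\frac{\zeta(3)}2\Big).$$

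This is the value used in Sec. VIII.

### 3. Logarithmic term

Equation (18) gives

$$3\ell_m=\frac1{2m+2}+\frac{1-2\ln2}{m+2}+\frac{\ln2+H_m/2}{2m+1}-\frac{3H_{m+1}}{4m+4}+\frac{H_{m+2}}{2m+4}-2I_m,$$

where $I_m=\int_0^{\pi/2}\phi\sin^{2m}\phi\,\cos^4\phi\,d\phi$. We have $I_0=3\pi^2/64-1/4$, and integration by parts gives

$$(2m+6)I_{m+1}=(2m+1)I_m+\frac1{(m+1)(m+2)(m+3)}.$$

Thus $\ell_0=(12-\pi^2)/32$ and $\ell_1=(100-64\ln2-3\pi^2)/576$.

### 4. Model functions

The $D$ and $F$ terms of Eq. (26) transform into $\lambda g_d$ and $\lambda g_x$. The term $c_nh^ne^{-bh}$ transforms into

$$\frac{12c_n}\rho\,(n+1)!\;\mathrm{Im}\,(b-2i\rho)^{-n-2}\quad(n\ge-1),\qquad \frac{12c_{-2}}\rho\arctan\frac{2\rho}b\quad(n=-2).$$

The two pure $h^{-3}$ terms together give

$$\frac{36\,\ell_0\lambda^2}\rho\,\mathrm{Im}\big[(1-2i\rho)\ln(1-2i\rho)-(b-2i\rho)\ln(b-2i\rho)\big].$$

With $G(\rho)=\rho\,g_L(\rho)$, the second term of $M$ gives

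$$\frac{\lambda^2\ln\lambda}\rho\,\mathrm{Re}\left[G(\rho)-\frac{2G(\rho+ib/2)}{\cosh b}+\frac{G(\rho)+G(\rho+ib)}{2\cosh^2b}\right].$$
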